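\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{LIFO Queueing Networks: Single Class Instability\\ and the Sharp Load Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Subcritical networks with the preemptive last-in, first-out (LIFO) discipline are stable when external arrivals are Poisson. Bramson showed that this can fail for renewal arrivals, using a multiclass network whose stations are all close to saturation, and asked what happens for single class networks. We construct an unstable subcritical single class LIFO network.

We also determine how much load instability requires. A subcritical LIFO network is stable whenever the loads of its stations sum to less than $2$; in particular, two stations are never enough. The constant $2$ is optimal. For every even $J\ge4$ and every $\rho>2/J$, there is an unstable network of $J$ identical exponential servers, each with load less than $\rho$.
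\end{abstract}

\section{Introduction}

A station operating under the preemptive last-in, first-out (LIFO) discipline keeps its jobs in a stack. Each arrival is put on top, the server works on the top job, and an interrupted service is later resumed where it stopped. With Poisson external arrivals, every subcritical LIFO network is stable (\cite{BCMP75}, \cite{Ke75}). \cite{Br21} showed that renewal arrivals can destroy stability. His example has four stations and six classes, and the load at each station is close to $1$. Here we show that neither several classes per station nor heavy loading is needed, and we find the exact total load at which instability becomes possible.

Our networks have $J$ single server stations and finitely many classes, each belonging to one station. Routing between classes is Markovian, and every job eventually leaves. Service times are i.i.d.\ within each class, and external arrivals come from finitely many renewal processes. All service and interarrival times are positive with finite mean, and the usual independence assumptions hold. A service that ends at time $t$ is completed before jobs arriving at $t$ are stacked; simultaneous arrivals are stacked by any fixed rule.

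The \emph{load} $\rho_j$ is the long run rate at which work for Station $j$ enters the network, and the network is \emph{subcritical} if every $\rho_j<1$. We write $Z(t)$ for the number of jobs in the network, and call the network \emph{unstable} if, from every initial state,
\[
Z(t)\to\infty\quad\text{almost surely as }t\to\infty .
\]

Both of our examples have a single arrival stream. Its interarrival law $\nu_M$, for large $M$, is a mixture of two exponential laws and has mean $1$. With probability $1-1/M$ an interarrival time is \emph{short}, with mean $M^{-2}$. Otherwise it is \emph{long}, with mean $M-(M-1)M^{-2}$.

The first example has four stations and one class per station. Jobs enter at Station 1 and visit Stations $1,2,3,4$ in order. After Station 4, a job returns to Station 1 with probability $p$, and otherwise leaves. The service times are deterministic, with
\begin{equation}\label{par1}
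\begin{gathered}
m_1=1-2\delta^7,\quad m_2=1-\delta^7,\quad m_3=1-\delta^2,\quad m_4=1-\delta^2+\delta^4,\\
p=\delta^8,\qquad M=\delta^{-12}.
\end{gathered}
\end{equation}
For small $\delta$, the loads $m_j/(1-p)$ are all less than $1$.

\begin{theorem}\label{thm1}
For sufficiently small $\delta$, the subcritical single class LIFO network given by \eqref{par1} is unstable.
\end{theorem}

This answers the question raised in Remark 3 of \cite{Br21}. The second example shows that instability occurs at arbitrarily small loads, even when all stations are identical exponential servers.

\begin{theorem}\label{thm2}
Let $J\ge4$ be even and let $2/J<\rho\le1$. There is an unstable LIFO network with $J$ stations and interarrival law $\nu_M$, for some $M$, in which all service times are exponential with one common mean and $\rho_j<\rho$ for every $j$.
\end{theorem}

The loads in Theorem \ref{thm2} can sum to as little as $2+\varepsilon$. Our last theorem shows that they cannot sum to less than $2$. Let $X(t)$ be the Markov process describing the network. For a state $x$, let $|x|$ be the number of jobs plus the sum of all residual service and interarrival times. We call the network \emph{stable} if, for some $t_0>0$,
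\begin{equation}\label{stable}
\lim_{|x|\to\infty}\frac1{|x|}\,\mathbb E_x\big|X(t_0|x|)\big|=0 .
\end{equation}
This is the criterion through which positive Harris recurrence of queueing networks is usually established (\cite{Da95}, Theorem 3.1).

\begin{theorem}\label{thm3}
Every subcritical LIFO network with $\sum_j\rho_j<2$ is stable. In any stable network whose interarrival laws have unbounded support, the first time $\tau$ at which the network is empty satisfies $\mathbb E_x\tau\le C(1+|x|)$ for some $C$.
\end{theorem}

The second assertion shows that our unstable examples are not stable. Let $\rho^*(J)$ be the supremum of those $\rho\le1$ for which every LIFO network with $J$ stations and all loads less than $\rho$ is stable. Theorems \ref{thm2} and \ref{thm3} give the following; for odd $J$, one leaves a station unused.

\begin{corollary}\label{cor}
Every subcritical LIFO network with two stations is stable. The infimum of $\sum_j\rho_j$ over unstable subcritical LIFO networks is $2$. For even $J$,
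\[
\rho^*(J)=2/J,
\]
and for odd $J\ge3$, $\;2/J\le\rho^*(J)\le2/(J-1)$.
\end{corollary}

We have not determined $\rho^*(J)$ for odd $J$. In particular, we do not know whether three stations suffice for instability. Related questions are listed at the end of Section \ref{ideas}.

\subsection{Historical context}

The examples of \cite{LuKu91} and \cite{RySt92} showed that subcritical networks with priority disciplines can be unstable. They introduced the method, followed here, of exhibiting successive cycles over which the backlog is multiplied. For the first-in, first-out (FIFO) discipline, \cite{Br94} obtained instability at arbitrarily small loads, with unequal mean service times at a station. LIFO is also known to be unstable in the adversarial queueing model, where the arrivals need not be stationary (\cite{An01}; see also \cite{Bo01}).

The closest work to ours is \cite{Br21}, and we know of no later progress on its questions. Two ideas are taken from it. One is to let jobs arrive in large, tight clusters. The other is that a station slightly overloaded by a backlogged exponential server will then treat the clustered jobs as a low priority class. The second idea is the starting point for Theorem \ref{thm2}. It is not available for Theorem \ref{thm1}, where all jobs at a station are alike. The proof of Theorem \ref{thm3} uses fluid limits, in the spirit of \cite{RySt92} and \cite{Da95}.

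In both examples the discipline is responsible for the instability. Subcritical single class networks are stable under FIFO (\cite{MD94}, \cite{Da95}). The network of Theorem \ref{thm2} is of Kelly type with exponential service, and so is stable under FIFO and under processor sharing (\cite{Br96a}, \cite{Br96b}). Theorem \ref{thm3} is also particular to LIFO. The condition $\sum_j\rho_j<1$ suffices for any non-idling discipline, but the Rybko--Stolyar priority network can be unstable with two stations and total load just above $1$.

\subsection{Overview of the paper}

Section \ref{state} describes the state space and reduces instability to the statement that the network may never empty. Section \ref{induction} constructs the network for Theorem \ref{thm2}, states an induction step for each example, and deduces Theorems \ref{thm1} and \ref{thm2}. Section \ref{ideas} gives heuristics, which are not used in the proofs. The two induction steps are demonstrated in Sections \ref{single} and \ref{ring}, and Theorem \ref{thm3} in Section \ref{stability}. These last three sections are independent of one another.

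\section{State space and regeneration}\label{state}

A state lists the stack at each station, giving the class and residual service time of each job, together with the residual interarrival times. The resulting process is strong Markov; see \cite{Br08}, Section 4.5, and \cite{Br21}, Section 2.

In the two examples we suppress the residuals of exponential times. For the arrival stream, we record only whether the current interarrival time is short or long. The network of Theorem \ref{thm2} is then a countable Markov chain with bounded rates.

\begin{lemma}\label{regen}
Start either example empty, with an arrival at time $0$. If, with positive probability, the network is never empty again, then it is unstable.
\end{lemma}

\begin{proof}
Arrivals to the empty network are regeneration times. So, from any initial state, there are almost surely only finitely many of them, and the network is eventually never empty.

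For each $z$ there are $t_z,\pi_z>0$ such that, from any state with at most $z$ jobs, the network empties within time $t_z$ with probability at least $\pi_z$. Indeed, it suffices that no job arrive from outside while the jobs present finish their routes. By the conditional Borel--Cantelli lemma, on $\{\liminf Z(t)\le z\}$ the network is almost surely empty at arbitrarily large times. This event therefore has probability $0$ for every $z$.
\end{proof}

\section{The induction steps}\label{induction}

Each induction step involves a large integer $n$, which sets the initial size of the backlog. For the network \eqref{par1}, let $W_j(t)$ be the sum of the residual service times at Station $j$. Call a time $t$ \emph{charged} if
\begin{equation}\label{charged}
W_1(t)\ge p(t+n)/2\quad\text{and}\quad Z(t)\le\delta(t+n).
\end{equation}

\begin{proposition}\label{prop1}
Start the network \eqref{par1} empty, with an arrival at time $0$. For small $\delta$, and then large $n$, the following holds with positive probability. Some time $t_*\le1$ is charged, and every charged time $t\ge t_*$ is followed by a charged time $t'$ such that $t'+n\ge2(t+n)$ and the network is nonempty on $[t,t']$.
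\end{proposition}

We next construct the network for Theorem \ref{thm2}, at first with unequal mean service times. Set $K=J/2$. There are $K$ \emph{gates} $G_1,\dots,G_K$ and $K$ \emph{feeders} $F_1,\dots,F_K$, with indices taken modulo $K$. All service times are exponential, and the routing is as follows.
\begin{itemize}
\item There are $L$ classes of \emph{waiting jobs}. Class $r$, for $1\le r\le L$, is served at $G_r$ with mean $s_r$. An external arrival joins one of the Classes $1,\dots,K$, chosen uniformly.
\item After service in Class $r$, a job is \emph{diverted} to $F_{r+1}$ with probability $q$. Otherwise it joins Class $r+1$, or leaves if $r=L$.
\item A job at $F_k$ is served with mean $m$. It then goes to $G_k$ as a \emph{blocking job}, is served there with mean $(1+\varepsilon)m$, and leaves.
\end{itemize}
The parameters are chosen in the following order. Fix $m$ with
\begin{equation}\label{mchoice}
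1<m<K/(K-1)\quad\text{and}\quad m/K<\rho .
\end{equation}
Take $q$ small, set $\varepsilon=q^4$, and choose $L\ge K$ with $(1-q)^{L-K}\le\varepsilon$. Then take $\sigma$ small, and set
\begin{equation}\label{scales}
s_r=\sigma^{3^{L+1-r}}\quad(0\le r\le L+1),\qquad M=s_1^{-2}.
\end{equation}
Thus $s_r=s_{r+1}^3$; the values $s_0$ and $s_{L+1}$ are only notation.

If routes were not cut off at Class $L$, a job would be diverted to each feeder with probability $1/K$, by symmetry. So each feeder has load at most $m/K$, and each gate has load at most $(1+\varepsilon)m/K+\sum_{r=1}^Ls_r$. For small $q$ and $\sigma$, all loads are less than $\rho$.

Set $\Lambda=4m/(m-1)$. Call $b$ a \emph{$(k,N)$-time} if $b+n\le\Lambda N$ and, at time $b$, the gate $G_k$ holds exactly $N$ waiting jobs, $F_k$ is empty, and at most $q^3N$ jobs are outside $G_k$.

\begin{proposition}\label{prop2}
Start this network with $n$ jobs in Class 1 and no other jobs. For small $q$, then small $\sigma$, and then large $n$, the following holds with positive probability. Every $(k,N)$-time $b$ is followed by a $(k+1,N')$-time $b'\ge b+qN$ such that
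\[
N'\ge\big(1+(m-1)q/2\big)N
\]
and the network is nonempty on $[b,b']$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2} assuming Propositions \ref{prop1} and \ref{prop2}]
The network \eqref{par1} is nonempty on $[0,1]$, since the first job needs more than one unit of service. On the event in Proposition \ref{prop1}, it therefore never empties. Lemma \ref{regen} gives Theorem \ref{thm1}.

In the second network, with positive probability the first $n$ arrivals all join Class 1 before any service is completed. Restart the clock at the last of these arrivals. Then time $0$ is a $(1,n)$-time, and on the event in Proposition \ref{prop2} the network never empties. It is unstable by Lemma \ref{regen}.

It remains to equalize the means. Give every class the mean $s_1$, and let a job in a class of original mean $s$ immediately repeat that class with probability $1-s_1/s$. A repeating job returns to the top of its stack, where it already was. So neither the Markov chain nor the loads are changed, and Theorem \ref{thm2} follows.
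\end{proof}

\section{Basic ideas behind the proofs}\label{ideas}

In a single class network, a station cannot detain some jobs by serving others of a different kind. It can, however, detain jobs that it has \emph{almost} finished. Suppose a backlogged station emits a job every $a$ units of time into a LIFO station with service time $a+\eta$. Each job is preempted when it still needs $\eta$ units, so nothing leaves the second station until the first one empties. The stored jobs are then released very quickly.

The network \eqref{par1} consists of two such pairs. Since Stations 1 and 3 are nearly critical, each pair turns a small backlog into a large store of jobs. The gains are of order $\delta^{-7}$ and $\delta^{-2}$, and together they outweigh the thinning by $p=\delta^8$.

The danger is that arrivals to the first station of a pair disturb its regular output, so that stored jobs escape. A tight cluster causes little more disturbance than a single job does. A returning job can free about $1/\eta$ stored jobs, but $p$ is much smaller than $\eta$, so this effect dies out.

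In the second network, a busy feeder $F_k$ overloads $G_k$, which closes that gate to waiting jobs. Nearly all jobs in the network collect there. When $F_k$ empties, its gate opens and releases $N$ waiting jobs. About $qN$ of them go to $F_{k+1}$ and close the next gate for a time $mqN$. During this time about $mqN$ new jobs arrive, and $m>1$, so the backlog grows. Only one feeder and one gate are working at most times, which accounts for the total load $2$. The rapidly increasing means $s_r$ keep the clusters tight as they move from gate to gate.

Theorem \ref{thm3} rests on the converse observation. A LIFO station can detain new jobs for a long time only while it is overloaded, and this requires a second backlogged station to supply it. When two stations are backlogged, work is done at rate at least $2$. When only one is, new jobs pass through the network and that station uses its spare time on the backlog.

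\medskip\noindent{\bf Remark.} We do not know whether every subcritical load vector with $\sum_j\rho_j>2$ admits an unstable network. Our construction needs each feeder to be used for nothing else, which is why $J$ is even. We also leave open the boundary case $\sum_j\rho_j=2$, and whether single class networks can be unstable at small loads.

\section{Demonstration of Proposition \ref{prop1}}\label{single}

\subsection{Two deterministic stations in series}

Define the \emph{span} of a finite set $P$ of times to be the Lebesgue measure of $P+[0,1]$. The span is subadditive in $P$ and is at most the cardinality of $P$.

Consider LIFO stations $F$ and $B$, both empty before time $0$, with deterministic service times $a$ and $a+\eta$, where $1/2\le a<a+\eta\le1$. The arrivals to $B$ are exactly the departures from $F$. The arrivals to $F$ are arbitrary. Let $A[s,t]$ be their number in $[s,t]$ and $\xi[s,t]$ their span, and abbreviate $A(t)=A[0,t]$ and $\xi(t)=\xi[0,t]$.

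\begin{lemma}\label{pair}
\begin{itemize}
\item[(a)] The work present at $B$ at time $t$ is at most $\eta A(t)+\xi(t)+1$. The departures from $B$ in $[0,t]$ have span at most $\eta A(t)+3\xi(t)+2$.
\item[(b)] If $F$ is nonempty on $(s,t)$, the number of departures from $B$ in $(s,t]$ is at most $(\xi[s,t]+1)/\eta+2\xi(s)+1$.
\item[(c)] If both stations are empty just before $s$, and at least one is nonempty at each time in $[s,t)$, then $t-s\le(a+\eta)A[s,t]+\xi[s,t]$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $d_1<d_2<\cdots$ be the departure times from $F$. Call a time \emph{reserved} if it lies in some $[d_i,d_i+a)$, and \emph{free} otherwise. At a reserved time, $B$ is serving its latest arrival. So the $i$th job receives exactly $\min(a,d_{i+1}-d_i)$ units of service at reserved times, and needs
\begin{equation}\label{freeneed}
\eta+\big(a-(d_{i+1}-d_i)\big)^+
\end{equation}
units at free times. Call the gap $(d_i,d_{i+1})$ \emph{wide} if its length exceeds $a$. We need three facts.

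(i) \emph{If $F$ is nonempty at a free time $u$, then a job arrives at $F$ in $(u-a,u]$.} Otherwise, the job on top of $F$ at time $u-a$ would depart by time $u$, and $u$ would be reserved.

(ii) \emph{At most $2\xi(t)$ wide gaps end by time $t$.} Consider the last arrival or departure at $F$ before the end $d_{i+1}$ of a wide gap. It occurs at most $a$ units before $d_{i+1}$, so it is an arrival. The arriving job is served without interruption, so it arrives at time $d_{i+1}-a$. The intervals $(d_{i+1}-a,d_{i+1})$ obtained in this way are disjoint, have length at least $1/2$, and are counted in $\xi(t)$.

(iii) \emph{The sum of $(a-(d_{i+1}-d_i))^+$ over $d_{i+1}\le t$ is at most $\xi(t)$.} The job leaving $F$ at $d_{i+1}$ received at least this much service before $d_i$. It did so in spells that were shorter than $a$ and were ended by arrivals. All these spells are disjoint and lie in $P+[-1,0]$, where $P$ is the set of arrival times to $F$ in $[0,t]$. This set has measure $\xi(t)$.

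By \eqref{freeneed} and (iii), the work present at $B$ at time $t$, plus the service $B$ has given at free times, is at most $\eta A(t)+\xi(t)+1$. The last term allows for the latest arrival. This proves the first part of (a).

Departures from $B$ occur only in wide gaps, including their right endpoints. In the free part of such a gap, $B$ is busy on an initial segment. If this segment has length $x$, the departures in the gap have span at most $x+1$. Summing over the at most $2\xi(t)+1$ wide gaps gives the second part of (a).

For (b), note that each wide gap leaves behind at most one unfinished job that was served at a free time in that gap. So at most $2\xi(s)+1$ of the jobs present at time $s$ have already had service at free times. Every other job departing in $(s,t]$ uses at least $\eta$ units of free time in $(s,t]$. By (i), there are at most $a+\xi[s,t]$ such units.

For (c), $B$ is busy in $[s,t)$ for a time at most $(a+\eta)A[s,t]$. When $B$ is idle, the time is free and $F$ is nonempty. By (i), and since a job arrives at time $s$, these times have measure at most $\xi[s,t]$.
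\end{proof}

\subsection{The cycle}

Let $Z_j(t)$ be the number of jobs at Station $j$, and let $A_j$ and $D_j$ count its arrivals and departures. Let $E$ count external arrivals and $R$ count returns, so that $A_1=E+R$. We write $\xi_1$ and $\xi_3$ for the spans of the arrivals to Stations 1 and 3. In this subsection the constants in $O(\cdot)$ are absolute. Additive constants are absorbed by taking $n$ large.

With positive probability, the first $\lceil pn\rceil$ arrivals occur by time $1$. Condition on this, and let $t_*$ be the time of the last of them. For large $n$, the time $t_*$ is charged.

By the strong law of large numbers, with conditional probability tending to $1$ as $n\to\infty$, the following hold for all $t_*\le s\le t$:
\begin{equation}\label{good1}
\begin{gathered}
|E(s,t]-(t-s)|\le\delta^{11}(t+n),\qquad |R(s,t]-pD_4(s,t]|\le\delta^{11}(t+n),\\
\text{the external arrivals in $[0,t]$ have span at most }\delta^{11}(t+n).
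\end{gathered}
\end{equation}
The second bound uses $D_4(0,t]\le2t$. The third holds because an interarrival time $y$ adds $\min(y,1)$ to the span, and this has mean at most $2/M=2\delta^{12}$.

From now on we assume \eqref{good1}, and the argument is deterministic. No job returns before time $t_*$. By \eqref{good1} and Lemma \ref{pair}(a), applied to Stations 1 and 2, we have $A_1[0,t]\le2(t+n)$ and
\begin{equation}\label{global}
R(0,t]=O(\delta^8(t+n)),\quad \xi_1(t)=O(\delta^8(t+n)),\quad \xi_3(t)=O(\delta^7(t+n)).
\end{equation}
Let $t_1\ge t_*$ be charged, and set $T=t_1+n$.

\medskip\noindent\emph{Step 1: Station 2 stores jobs and passes them to Station 3.}
Let $t_2$ be the first time after $t_1$ at which Station 1 is empty. Let $s\ge t_2$ be the first time after $t_1$ at which Stations 1 and 2 are both empty. Let $u\le t_1$ be the start of the current busy period of this pair. For finite $t\in[t_1,s]$, Lemma \ref{pair}(c), \eqref{good1} and \eqref{global} give
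\[
t-u\le(1-\delta^7)(t-u)+O(\delta^8(t+n)).
\]
Hence
\begin{equation}\label{sbound}
s-t_1=O(\delta T).
\end{equation}
Station 1 is busy on $[t_1,t_2)$, so
\[
t_2-t_1=W_1(t_1)+m_1A_1(t_1,t_2]\ge\delta^8T/2+(1-2\delta^7)(t_2-t_1)-O(\delta^{11}T).
\]
Therefore $t_2-t_1\ge\delta T/5$.

By \eqref{charged} and \eqref{sbound}, $D_4(t_1,t_2]\le Z(t_1)+A_1(t_1,t_2]=O(\delta T)$. So, by \eqref{good1}, both $R(t_1,t_2]$ and $\xi_1[t_1,t_2]$ are $O(\delta^9T)$. Lemma \ref{pair}(b), with $\eta=\delta^7$, now gives $D_2(t_1,t_2]=O(\delta^2T)$. Consequently,
\[
Z_2(t_2)\ge E(t_1,t_2]-D_2(t_1,t_2]\ge\delta T/6 .
\]
These jobs, and all external arrivals in $(t_2,s]$, enter Station 3 during $(t_2,s]$. Using \eqref{sbound} again,
\begin{equation}\label{W3}
W_3(s)\ge(1-\delta^2)\big(\delta T/6+(s-t_2)-O(\delta^{11}T)\big)-(s-t_2)\ge\delta T/7 .
\end{equation}

\medskip\noindent\emph{Step 2: Station 4 stores jobs.}
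Let $t_3$ be the first time after $s$ at which Station 3 is empty, and let $t\in[s,t_3]$ be finite. Lemma \ref{pair}(b), applied to Stations 3 and 4 with $\eta=\delta^4$, and \eqref{global} give
\begin{equation}\label{leak4}
D_4(s,t]=O(\delta^3(t+n)),\quad\text{and hence}\quad R(s,t]=O(\delta^{11}(t+n)).
\end{equation}
Suppose Stations 1 and 2 are not both empty at time $t$. Their busy period began at some $u>s$, and Lemma \ref{pair}(c) gives $\delta^7(t-u)=O(\delta^{11}(t+n))$. In either case,
\begin{equation}\label{small12}
Z_1(t)+Z_2(t)=O(\delta^4(t+n)).
\end{equation}
It follows that $A_3(s,t]=t-s+O(\delta^4(t+n))$, and so
\[
W_3(t)=W_3(s)-\delta^2(t-s)+O(\delta^4(t+n)).
\]
Thus $t_3$ is finite. With $T'=t_3+n$, we obtain $W_3(s)\le2\delta^2T'$, and \eqref{W3} gives
\begin{equation}\label{growth}
T\le14\delta T'.
\end{equation}
In particular, $t_3-s=(1-O(\delta))T'$. By \eqref{leak4},
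\begin{equation}\label{Z4}
Z_4(t_3)\ge A_3(s,t_3]-D_4(s,t_3]\ge(1-O(\delta))T'.
\end{equation}

\medskip\noindent\emph{Step 3: Station 4 releases its jobs.}
Let $t_4$ be the first time after $t_3$ at which Station 4 is empty. By Lemma \ref{pair}(a) and \eqref{global}, $W_4(t_3)=O(\delta^4T')$. By \eqref{small12}, the number of arrivals to Station 4 in $(t_3,t]$ is at most
\begin{equation}\label{count}
Z_1(t_3)+Z_2(t_3)+A_1(t_3,t]\le t-t_3+O(\delta^4(t+n)).
\end{equation}
For finite $t\in[t_3,t_4]$, this gives $t-t_3\le m_4(t-t_3)+O(\delta^4(t+n))$. Hence $t_4-t_3=O(\delta^2T')$.

At time $t_4$, the left side of \eqref{count} also bounds the number of jobs in the network. So $Z(t_4)=O(\delta^2T')$, and $Z(t_4)\le\delta(t_4+n)$.

All the jobs counted in \eqref{Z4} have left Station 4 by time $t_4$. So $R(t_3,t_4]\ge(1-O(\delta))pT'$, and
\begin{align*}
W_1(t_4)&\ge m_1A_1(t_3,t_4]-(t_4-t_3)\\
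&\ge(1-O(\delta))pT'-2\delta^7(t_4-t_3)-O(\delta^{11}T')\ \ge\ p(t_4+n)/2 .
\end{align*}
Thus $t_4$ is charged, and $t_4+n\ge2T$ by \eqref{growth}. Station 1 or 2 is nonempty on $[t_1,s)$, Station 3 on $[s,t_3)$, Station 4 on $[t_3,t_4)$, and Station 1 at $t_4$. This completes the proof of Proposition \ref{prop1}. \qed

\section{Demonstration of Proposition \ref{prop2}}\label{ring}

Write $\theta=t+n$, and let $E(t)$ be the number of external arrivals by time $t$. A count of transitions of the chain differs from the time integral of its rate by a martingale $\mathcal M$ with $\mathbb E\mathcal M(t)^2\le Ct$, where $C$ does not depend on $n$. Doob's inequality on the intervals $[0,2^in]$ shows that, for any $\zeta>0$,
\[
\mathbb P\big(|\mathcal M(t)|\le\zeta\theta\text{ for all }t\big)\to1\quad\text{as }n\to\infty .
\]
By the strong law, the same is true of $E(t)-t$.

Only finitely many martingales are used below. We work on the event that all of them, and $E(t)-t$, are bounded by $\zeta\theta$ for all $t$. We choose $\zeta$ after $\sigma$, so small that these errors are absorbed into the error terms displayed. Additive constants are absorbed by taking $n$ large.

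A waiting job \emph{passes} a gate when it completes a service there. Let $P_k(u,t]$ be the number of passes of $G_k$ in $(u,t]$.

\subsection{Two lemmas}

The first lemma states that a busy feeder closes its gate, however the waiting jobs reach that gate.

\begin{lemma}\label{gate}
For small enough $\sigma$, if $F_k$ is busy throughout $(u,t)$, then $P_k(u,t]\le\varepsilon\theta$.
\end{lemma}

\begin{proof}
In this proof the constants in $O(\cdot)$ may depend on $K$, $m$, $q$ and $L$, but not on $\sigma$ or $n$.

Say that \emph{level $r$} is \emph{active}, for $1\le r\le L$, when a Class $r$ job is in service. Say that level $0$ is active when the current interarrival time is short. A \emph{run} of a level is a maximal interval on which it is active. Let $T_r$ be the time in $[0,t]$ during which level $r$ is active.

For $r\ge1$, let $U_r$ be the number of runs of level $r$ begun by time $t$. Let $H_r$ be the number of arrivals to Class $r$ by time $t$ that find level $r$ inactive. Let $U_0$ be one plus the number of long interarrival times completed by time $t$; this bounds the number of runs of level $0$.

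There have been at most $2\theta$ jobs by time $t$, and each visits a given class at most once. By \eqref{scales},
\begin{equation}\label{T}
T_r=O(s_r\theta)\quad(0\le r\le L),\qquad U_0=O(s_1^2\theta).
\end{equation}
We show by induction on $r\ge1$ that
\begin{equation}\label{runs}
H_r=O(s_r^2\theta)\quad\text{and}\quad U_r=O(s_{r+1}^2\theta).
\end{equation}
By \eqref{T} and the induction hypothesis, $V:=\sum_{c<r}U_c=O(s_r^2\theta)$.

A run of level $r$ can end in three ways.
\begin{itemize}
\item[(i)] A job of a lower waiting class arrives at $G_r$. This begins a run of that lower level, so it happens at most $V$ times.
\item[(ii)] A blocking job, or a job of a higher waiting class $c$, arrives at $G_r$. In the latter case $c\ge r+K$, so the job does not come from outside, and has just been served at $G_{r-1}$ in Class $c-1\ge r+1$. Such arrivals therefore occur at total rate at most $1/m+1/s_{r+1}\le2/s_{r+1}$.
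\item[(iii)] A Class $r$ service is completed. This occurs at rate at most $1/s_r$.
\end{itemize}

Each arrival to Class $r$ either ends a long interarrival time, or occurs during or at the end of a run of level $0$ or $r-1$. Suppose two arrivals counted by $H_r$ belong to the same such run. Then a run of level $r$ ends between them, at a time when level $0$ or $r-1$ is active. Therefore
\[
H_r=O(V)+O\big((T_0+T_{r-1})/s_r\big)=O(s_r^2\theta).
\]

A run of level $r$ begins at time $0$, or with an arrival counted by $H_r$, or when a job of another class departs and uncovers a Class $r$ job. In the last case, the departing job had ended a run of level $r$ when it arrived, in way (i) or (ii). Therefore
\[
U_r\le1+H_r+V+O(T_r/s_{r+1})=O(s_{r+1}^2\theta).
\]
This proves \eqref{runs}.

Now fix a Class $r$ served at $G_k$. Let $Y$ be the number of blocking jobs above the highest Class $r$ job at $G_k$. If no Class $r$ job is present, let $Y$ count all blocking jobs there. Set $f=(1+\varepsilon)^{-Y}\in(0,1]$.

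An arrival of a blocking job increases $Y$ by $1$, and a departure of one decreases $Y$ by $1$. While $F_k$ is busy, these two kinds of transition give $f$ the drift
\[
-\frac{\varepsilon f}{(1+\varepsilon)m}+\frac{\varepsilon f}{(1+\varepsilon)m}\,\mathbf 1\{\text{a blocking job is in service at }G_k\}.
\]
This is never positive, and it equals $-\varepsilon/((1+\varepsilon)m)$ when level $r$ is active, since then $Y=0$. The corresponding jumps of $f$, minus their compensator, form one of our martingales.

The only other transitions that increase $f$ are arrivals to Class $r$ when $Y\ge1$. These are counted by $H_r$, and each increases $f$ by at most $1$. It follows that the time in $(u,t)$ during which level $r$ is active is $O(1+H_r)=O(s_r^2\theta)$. So the number of Class $r$ completions in $(u,t]$ is $O(s_r\theta)$. Summing over $r$ and taking $\sigma$ small proves the lemma.
\end{proof}

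For the rest of the section, the constants in $O(\cdot)$ depend only on $K$ and $m$.

\begin{lemma}\label{flows}
For small enough $\sigma$, the following hold on every interval $(u,t]$, up to errors $O(\varepsilon\theta)$.
\begin{itemize}
\item[(a)] Each gate receives $(t-u)/K$ external arrivals. Of the jobs passing $G_j$, $qP_j(u,t]$ go to $F_{j+1}$ and at most $(1-q)P_j(u,t]$ go to $G_{j+1}$. No jobs leave the network from Class $L$.
\item[(b)] The busy time of $F_j$ is $m$ times the number of its departures.
\item[(c)] The busy time of $G_j$ is at most that of $F_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from the martingale bounds. For the last assertion of (a), note that the number of jobs reaching Class $L$ by time $t$ is $O((1-q)^{L-K}\theta)$.

For (c), the total time spent on waiting jobs is $O(\varepsilon\theta)$, by \eqref{T}. Let $v$ be the last time before $u$ at which $G_j$ held no blocking job. Then $G_j$ is busy on $(v,u)$. Up to $O(\varepsilon\theta)$, it receives at most $(u-v)/m$ blocking jobs in this interval, and completes at least $(u-v)/((1+\varepsilon)m)$. So it holds $O(\varepsilon\theta)$ blocking jobs at time $u$. The number it completes in $(u,t]$ is therefore at most the number of departures from $F_j$, plus $O(\varepsilon\theta)$. Since blocking jobs have mean service time $(1+\varepsilon)m$, (c) follows from (b).
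\end{proof}

\subsection{The cycle}

Let $b$ be a $(k,N)$-time. We consider only $t\in[b,b+N]$. Then $\theta\le(\Lambda+1)N$, and all errors in Lemmas \ref{gate} and \ref{flows} are $O(q^4N)$. Abbreviate $h=t-b$ and $P_j(t)=P_j(b,t]$.

\medskip\noindent\emph{Step 1: Bounds on the passes.}
Let $u=u(t)$ be the smallest time in $[b,t]$ such that $F_{k+1}$ is busy throughout $(u,t)$. Every job that entered $F_{k+1}$ in $(b,u)$ has been served by time $u$. So $qP_k(u)\le(u-b)/m+O(q^4N)$.

The jobs passing $G_{k+1}$ in $(b,u]$ were there at time $b$, or came from outside, or came from $G_k$. Those passing it in $(u,t]$ are bounded by Lemma \ref{gate}. Hence
\[
P_{k+1}(t)\le\frac{(1-q)(u-b)}{qm}+\frac hK+O(q^3N).
\]
For $j\ne k$, we have $P_j(t)\le P_{j-1}(t)+h/K+O(q^3N)$. Going around the ring from $G_{k+1}$, we obtain
\begin{align}
P_j(t)&\le\frac{(1-q)(u-b)}{qm}+\frac{K-1}Kh+O(q^3N)\qquad\text{for }j\ne k,\label{Pj}\\
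P_k(t)&\le N+P_{k-1}(t)+h/K+O(q^4N).\label{Pk}
\end{align}

\medskip\noindent\emph{Step 2: The gate $G_k$ empties quickly.}
Let $c$ be the first time after $b$ at which $G_k$ is empty, and suppose $t\le c$. Recall that $F_k$ is empty at time $b$. By Lemma \ref{flows} and \eqref{Pj},
\[
h\le mqP_{k-1}(t)+O(q^4N)\le(1-q)h+qm\frac{K-1}Kh+O(q^4N).
\]
By \eqref{mchoice}, $m(K-1)/K<1$, and so $h=O(q^3N)$. Thus $c-b=O(q^3N)$.

\medskip\noindent\emph{Step 3: The number of waiting jobs grows.}
Since $P_k(c)\ge N$, the feeder $F_{k+1}$ receives at least $qN-O(q^4N)$ jobs in $(b,c]$. It serves only $O(q^3N)$ jobs in this interval, so it is nonempty at time $c$. Let $b'$ be the first time after $c$ at which it is empty.

For $t\in[c,b']$ we have $u(t)\le c$. So \eqref{Pj} and \eqref{Pk} give
\begin{equation}\label{P2}
P_j(t)\le h+O(q^2N)\quad(j\ne k),\qquad P_k(t)\le N+h+O(q^2N).
\end{equation}
Since $F_{k+1}$ is busy on $(c,t)$,
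\[
h\le mqP_k(t)+O(q^3N)\le mqN+mqh+O(q^3N).
\]
This forces $h\le2mqN$, so that $b'<b+N$. On the other hand, by time $b'$ the feeder $F_{k+1}$ has served all the jobs it received. Together, these give
\begin{equation}\label{length}
mqN-O(q^4N)\le b'-b\le2mqN .
\end{equation}
By Lemma \ref{flows}(a), \eqref{P2} and \eqref{length}, the number of waiting jobs in the network at time $b'$ is at least
\begin{equation}\label{gain}
N+(b'-b)-q\sum_jP_j(b')-O(q^4N)\ge N+(m-1)qN-O(q^2N).
\end{equation}

\medskip\noindent\emph{Step 4: Nearly all jobs are at $G_{k+1}$.}
Let $S$ be the set of all stations other than $F_{k+1}$ and $G_{k+1}$. The feeders in $S$ are supplied by the gates $G_j$ with $j\ne k$. By \eqref{P2}, \eqref{length} and Lemma \ref{flows}, the busy times in $(b,b']$ of the stations in $S$ sum to $O(q^2N)$. This is less than $b'-c$, so there is a time in $[c,b']$ at which all of $S$ is empty. Let $v$ be the supremum of such times.

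During $(v,b']$, jobs enter $S$ only from outside or by passing $G_{k+1}$. By Lemma \ref{gate}, there are at most $b'-v+O(q^4N)$ such entries. While it remains in $S$, a job passes each gate at most once. So $P_j(v,b']\le b'-v+O(q^4N)$ for every $j$.

Some station in $S$ is busy at each time in $(v,b')$. Lemma \ref{flows} therefore gives
\[
b'-v\le O(q(b'-v))+O(q^4N).
\]
Thus $b'-v=O(q^4N)$, and $S$ holds $O(q^4N)$ jobs at time $b'$.

Let $N'$ be the number of waiting jobs at $G_{k+1}$ at time $b'$. For small $q$, \eqref{gain} gives $N'\ge(1+(m-1)q/2)N$. The feeder $F_{k+1}$ is empty, and at most $q^3N'$ jobs are outside $G_{k+1}$. By \eqref{length}, $b'\ge b+qN$ and
\[
b'+n\le\Lambda N+2mqN=\Lambda\big(1+(m-1)q/2\big)N\le\Lambda N'.
\]
So $b'$ is a $(k+1,N')$-time. The network is nonempty on $[b,b']$, since $G_k$ is busy on $[b,c)$, $F_{k+1}$ is busy on $[c,b')$, and $N'>0$. This completes the proof of Proposition \ref{prop2}. \qed

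\section{Demonstration of Theorem \ref{thm3}}\label{stability}

\subsection{Fluid limits}

Take any sequence of initial states with $|x|=r\to\infty$. The \emph{itinerary} of a job is its list of visits and service times. For an initial job, the itinerary excludes the current visit. We construct all the processes from the same i.i.d.\ sequences of interarrival times and itineraries, with a separate sequence of itineraries for each arrival stream and for the initial jobs of each class.

If an itinerary has $v$ visits and total work $w$, then $\mathbb E[vw]<\infty$, because $v$ has a geometric tail. Fix a sample point at which the strong law holds for the interarrival times, for $v$ and $vw$, and for the work at each station. Among the first $O(r)$ terms of any sequence, the largest interarrival time and the largest $w$ are then $o(r)$.

Let $Y_j(t)$ be the remaining work, including all future visits to all stations, of the jobs at Station $j$ at time $t$. Then
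\[
Y_j(t)=Y_j(0)+I_j(t)-O_j(t)-B_j(t).
\]
Here $B_j$ is the busy time of the station. The functions $I_j$ and $O_j$ add up the remaining work of jobs at the moments when they enter and leave it. Let $A_j$ count the arrivals to Station $j$.

Rescale time and all quantities by $r$, writing $f^r(t)=f(rt)/r$. The functions $I_j^r,O_j^r,B_j^r,A_j^r$ are nondecreasing, and are bounded on compact sets uniformly in $r$. By Helly's theorem, every subsequence has a further subsequence along which they converge pointwise and each $Y_j^r(0)$ converges. We denote limits by bars.

All initial residual interarrival times expire by the rescaled time $1$. So, for $t\ge1$, the function $\bar V=\sum_j\bar Y_j$ is Lipschitz, and
\begin{equation}\label{Vprime}
\bar V'(t)=\sum_j\big(\rho_j-\bar B_j'(t)\big)\quad\text{almost everywhere.}
\end{equation}
Also, $\bar V(1)\le C_0$ for a constant $C_0$ that depends only on the network. The individual $\bar Y_j$ may jump, since nearly finished jobs can be released at once.

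\begin{lemma}\label{drift}
Let $\kappa=\min\big(2-\sum_j\rho_j,\ 1-\max_j\rho_j\big)$. Then $\bar V'(t)\le-\kappa$ for almost every $t>1$ with $\bar V(t)>0$.
\end{lemma}

\begin{proof}
Take $t>1$ at which all the monotone limit functions are differentiable. We write $o(h)$ for a quantity $e(r,h)$ with $\limsup_r|e(r,h)|/h\to0$ as $h\downarrow0$.

Divide $[t,t+h]$ into $\ell$ equal parts. On each part, the oscillation of $Y_i^r$ is at most the sum of the increments of $I_i^r$, $O_i^r$ and $B_i^r$, which is $O(h/\ell)+o(h)$. Since $\ell$ is arbitrary,
\[
\sup_{t\le s\le t+h}\big|Y_i^r(s)-\bar Y_i(t)-(s-t)\bar Y_i'(t)\big|=o(h).
\]
If $\bar Y_i(t)>0$, it follows that Station $i$ is busy throughout $[t,t+h]$, for small $h$ and large $r$. Then $\bar B_i'(t)=1$. If $\bar Y_i(t)=0$, then $\bar Y_i'(t)=0$ because $\bar Y_i\ge0$, and so $Y_i^r=o(h)$ uniformly on $[t,t+h]$.

If at least two of the $\bar Y_i(t)$ are positive, the lemma follows from \eqref{Vprime}. Suppose that only $\bar Y_j(t)$ is positive. Call a job at Station $j$ \emph{old} if its current visit began at or before time $t$. Let $u$ be the supremum of the times in $(t,t+h]$ at which an old job is in service, with $u=t$ if there are none.

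If $u>t$, the LIFO rule implies that, just before $u$, Station $j$ holds only old jobs. No old job is served in $(u,t+h]$. So each job served at Station $j$ in this interval is of one of three kinds:
\begin{itemize}
\item a job that was at another station just before $u$ (or at time $t$, if $u=t$);
\item a job that completed a service at Station $j$ at time $u$;
\item an external arrival in $[u,t+h]$.
\end{itemize}
Jobs of the first kind have total remaining work $o(h)$. There is at most one job of the second kind, and its rescaled remaining work tends to $0$ with $r$. Since Station $j$ is busy throughout,
\[
t+h-u\le\rho_j(t+h-u)+o(h).
\]
As $\rho_j<1$, this gives $u=t+h-o(h)$.

None of the jobs that entered the network in $(t,u)$ is at Station $j$ just before $u$. So all of their work, except $o(h)$, has been done by then. The stations $i\ne j$ have therefore done at least $\sum_{i\ne j}\rho_ih-o(h)$ work in $[t,t+h]$. Hence $\sum_{i\ne j}\bar B_i'(t)\ge\sum_{i\ne j}\rho_i$, and \eqref{Vprime} gives $\bar V'(t)\le\rho_j-1$.
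\end{proof}

\subsection{Conclusion of the proof}

By Lemma \ref{drift}, $\bar V(t)=0$ for $t\ge t_1:=1+C_0/\kappa$. Set $t_0=t_1+1$. We must also bound the number of jobs, since many jobs may carry little work.

After time $t_1$, the remaining work for each station vanishes in the limit, so $\bar B_j'=\rho_j<1$. Let $t>t_1$ and let $h$ be small. For large $r$, Station $j$ is empty at some time in $[t-h,t]$. Its rescaled number of jobs at time $t$ is therefore at most $A_j^r(t)-A_j^r(t-h)$. So $Z^r(t)\to0$ at every $t>t_1$ at which all the $\bar A_j$ are continuous.

The total number of jobs increases only through external arrivals. Letting such $t$ increase to $t_0$, we get $Z^r(t_0)\to0$. The rescaled residual service times sum to at most $\sum_jY_j^r(t_0)$, and the rescaled residual interarrival times tend to $0$. Since the subsequence was arbitrary, $|X(rt_0)|/r\to0$ almost surely.

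The quantity $|X(rt_0)|$ is at most $r$ plus the sum of the following: the number of external arrivals by time $rt_0$, the work in their itineraries and in those of the initial jobs, and the interarrival times begun by time $rt_0$. These only increase if we start every stream at time $0$ and use $\lceil r\rceil$ initial itineraries for each class. After division by $r$, they then converge in $L^1$, by the strong law, the elementary renewal theorem and Wald's identity. So $|X(rt_0)|/r$ is uniformly integrable, and \eqref{stable} follows.

For the second assertion of the theorem, choose $C_1$ such that $\mathbb E_x|X(t_0|x|)|\le|x|/2$ whenever $|x|>C_1$. Observe the process at successive times, waiting $t_0|y|$ after observing the state $y$. The expected time until a state in $\{|y|\le C_1\}$ is observed is at most $2t_0|x|$.

Now start from such a state. The initial jobs and the first arrival of each stream are all in the network, or have left it, by time $C_1$. For a suitable constant $w_0$, their total work is at most $w_0$ with probability at least $1/2$. Independently, with positive probability, the next interarrival time of every stream exceeds $C_1+w_0$. When both events occur, the network empties by time $C_1+w_0$.

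The probability of this is bounded below, and $\mathbb E_y|X(C_1+w_0)|$ is bounded above, uniformly over $|y|\le C_1$. Repeating the attempt until it succeeds gives $\mathbb E_x\tau\le C(1+|x|)$. \qed

\end{document}
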